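# Existence and structure of optimal contracts in mean-field demand response with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electricity producer contracts with a continuum of risk-averse consumers, who control the drift and the volatility of their consumption and are exposed to a common noise. Élie, Hubert, Mastrolia and Possamaï showed that restricting her to a class of simple contracts does not lower her value. We prove that this value is attained, for all Lipschitz valuations and production costs and all concave, strictly increasing utilities of the producer. The optimal contract is simple, is not randomised, and uses only the consumer's own consumption and the distribution of the population. No smooth solution of a Bellman equation is assumed. We also describe all optimal contracts, and prove uniqueness when the production cost net of the consumer's valuation is convex. The main step is to show that, at an optimum, the distribution of consumption reveals the common noise.

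## 1 Introduction

Demand response programmes pay consumers to lower their consumption and make it more predictable. Since these efforts are hidden, designing the payments is a moral hazard problem. Aïd, Possamaï and Touzi [1] treated one consumer, using the method of Sannikov [18] and of Cvitanić, Possamaï and Touzi [6]. Élie, Hubert, Mastrolia and Possamaï [10], building on [11], considered a continuum of consumers subject to the same weather. Their Principal (she) may index the payment of an Agent (he) on his consumption and on the conditional law of the consumption of others, but not on the weather itself.

The main result of [10], Theorem 4.1, identifies the Principal's value with a supremum over *simple* contracts. It does not say that this supremum is attained. Optimal contracts are derived there under the hypothesis that a Bellman equation on a space of measures has a smooth solution, which is checked when the energy value discrepancy is linear.

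There are two obstacles to existence. First, the risk premium owed to a consumer is proportional to his squared effort times his variance, so the Principal's running cost need not be convex. Second, compactness arguments produce payments depending on the common noise, on which she may not contract. The mean consumption equals that noise minus the accumulated mean effort, which is itself a functional of the noise. Inverting such a relation amounts to finding a strong solution of an equation with measurable path-dependent drift, and this can be impossible [20].

We overcome both obstacles and obtain the following results.

- The supremum in [10, Theorem 4.1] is a maximum. The optimal contract remains optimal among contracts that may use the common noise, and every optimal contract has the same form along its equilibrium (Theorem 4.1).
- The optimal payment rates are characterised through one marginal cost function (Proposition 4.2). The optimum is unique if the net production cost is convex (Theorem 4.4).
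- Unless the net production cost is affine or non-increasing, optimal rates must differ between consumers (Proposition 5.1). This restricts the scope of the verification results of [10].

Among later works, Chiusolo and Hubert [4] and Chiusolo, Hubert, Possamaï and Touzi [5] revisit the reduction of [6] for one Agent. They identify classes of contracts that preserve the value. The closest existence results that we know are those of Djete [8] and of Kršek and Possamaï [14]. The former concerns a mean field of Agents with common noise, uncontrolled volatility and payments in compact sets. The latter concerns one Agent, with randomisation and tightness conditions. Neither covers the present problem.

Several of our tools are classical. We project controls on feedbacks as in [12, 16], and return to ordinary controls by purification, an idea going back to [9]. Our Fokker–Planck estimates use the $L^2$ perturbation method of [19, Chapter 7]. We also use that convexity and semiconcavity imply $C^{1,1}$ regularity [17], a principle applied with weak norms in [7].

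Section 2 presents the model. Sections 3 and 4 treat the Agent and the Principal, Section 5 discusses uniform rates, and Section 6 concludes. The longer proofs are in Appendix A.

**Notations.** We fix $T>0$. The space $\mathcal C$ of real continuous paths on $[0,T]$ has the uniform norm $\|\cdot\|$. For a law $\mu$ on $\mathcal C$, $\mu_t$ is the law of the path stopped at $t$. Stochastic exponentials are denoted by $\mathcal E$, and $K$ is a constant that may change from line to line.

## 2 Problem formulation

### 2.1 Informal description

The representative consumer has $d$ usages of electricity. He chooses an effort $\nu=(\alpha,\beta)$ in $\prod_{i=1}^d[0,\rho^iA_{\max}]\times[B_{\min},1]^d$, and his consumption deviation is
$$X_t=X_0-\int_0^t\alpha_\tau\cdot\mathbf 1\,d\tau+\int_0^t\sigma(\beta_\tau)\cdot dW_\tau+\sigma^\circ W^\circ_t,\qquad \sigma(\beta):=\big(\sigma^i\sqrt{\beta^i}\big)_{i\le d}.\tag{2.1}$$
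Here $W$ is idiosyncratic and $W^\circ$ is the common noise. We put $X^\circ:=X-\sigma^\circ W^\circ$ and $\Sigma(\beta):=|\sigma(\beta)|^2$. The cost of effort is
$$c(\nu):=\frac12\sum_{i=1}^d\frac{(\alpha^i)^2}{\rho^i}+\frac12\sum_{i=1}^d\frac{(\sigma^i)^2}{\lambda^i\eta^i}\big((\beta^i)^{-\eta^i}-1\big).$$
The consumer has risk aversion $R_A$ and values his deviation at rate $f(X_t)$. The producer pays $g(X_t)$ per unit of time and $\theta/2$ per unit of quadratic variation, and has utility $U^P$. All the constants above, including $\sigma^\circ$, are positive, with $B_{\min}<1$ and $\eta^i\ge1$.

**Standing assumption.** The functions $f$ and $g$ are Lipschitz. The law $\varrho$ of $X_0$ has all exponential moments. The function $U^P:\mathbb R\to\mathbb R$ is concave and strictly increasing.

The concave functions with linear growth used in [10, Section 4] are Lipschitz. We call $\phi:=g-f$ the *net production cost*.

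### 2.2 Theoretical formulation

The following definition spells out the weak formulation of [10], with the compatibility condition of [3] invoked there.

**Definition 2.1.** A *system* is a filtered probability space $(\Omega,\mathbb F,\mathbb P)$, satisfying the usual conditions, with the following data.

1. An $\mathbb F$-Brownian motion $(W,W^\circ)$, an $\mathcal F_0$-measurable $X_0\sim\varrho$, and a predictable effort $\nu$. These define $X$ through (2.1).
2. A random law $\mu$ on $\mathcal C$ such that $(\mu_t)$ is adapted.

Let $\mathbb F^\circ$ be the filtration of $(W^\circ_t,\mu_t)$. We require that $\mathcal F_t$ and $\mathcal F_T^\circ$ be conditionally independent given $\mathcal F^\circ_t$, that $X_0$ be independent of $\mathcal F_T^\circ$, and that $W$ remain a Brownian motion for $(\mathcal F_t\vee\mathcal F_T^\circ)$.

### 2.3 Contracts, equilibria and the Producer

Let $\Xi$ be the set of Borel payments $\xi(X,\mu)$, and $\Xi^\circ$ the larger set of Borel payments $\xi(X,W^\circ,\mu)$. The consumer's utility is $-\mathbb E[e^{-R_AG}]$, where
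$$G:=\xi+\int_0^T\big(f(X_t)-c(\nu_t)\big)dt.$$
A system is an *equilibrium* for $\xi$ if $\mu=\mathcal L(X\mid\mathcal F^\circ_T)$ and no system with the same law of $(W^\circ,\mu)$ gives him a higher utility. It is *admissible* if $\xi$ is integrable and his utility is at least $R_0:=-e^{-R_A\xi_0}$, for a given $\xi_0\in\mathbb R$.

The Principal's value is
$$V_0^P:=\sup\mathbb E\Big[U^P\big(-\mathbb E[L\mid\mathcal F_T^\circ]\big)\Big],\qquad L:=\xi+\int_0^Tg(X_t)dt+\frac\theta2\langle X\rangle_T,$$
where the supremum is over $\xi\in\Xi$ and its admissible equilibria. Replacing $\Xi$ by $\Xi^\circ$ defines $V_0^{P,\circ}$.

Stronger integrability is required of contracts in [10]. Our optimal contract satisfies those requirements, so the results hold under either convention.

## 3 Agent's problem

### 3.1 Consumer's Hamiltonian

Let $\mathcal H(z,\gamma)$ be the maximum over $\nu$ of $-z\,\alpha\cdot\mathbf 1+\frac\gamma2\Sigma(\beta)-c(\nu)$. The unique maximiser $\nu^\star(z,\gamma)=(\alpha^\star(z),\beta^\star(\gamma))$ is given by
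$$\alpha^{\star,i}(z)=\rho^i(z^-\wedge A_{\max}),\qquad\beta^{\star,i}(\gamma)=\big(1\wedge(\lambda^i\gamma^-)^{-1/(1+\eta^i)}\big)\vee B_{\min}.\tag{3.1}$$
Put $\bar\rho:=\sum_i\rho^i$. The pair $(a,s):=(\alpha\cdot\mathbf 1,\Sigma(\beta))$ ranges over a rectangle $\mathsf K=[0,\bar a]\times[\underline s,\bar s]$, with $\bar a=\bar\rho A_{\max}$ and $\underline s>0$.

The map $\Sigma^\star:=\Sigma\circ\beta^\star$ has a bounded Borel right inverse $s\mapsto\gamma(s)$ on $[\underline s,\bar s]$. By the definition of $\mathcal H$, the unique cheapest effort producing $(a,s)$ is $\nu^\star(-a/\bar\rho,\gamma(s))$. Its cost has the form $a^2/(2\bar\rho)+k(s)/2$, with $k$ convex and continuous. The unique minimiser of $k(s)-\gamma s$ is $\Sigma^\star(\gamma)$.

In any system we write $B:=\int s^{-1/2}\sigma(\beta)\cdot dW$. This is a scalar Brownian motion, and $dX^\circ=-a\,dt+\sqrt s\,dB$.

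### 3.2 What every contract must pay

**Proposition 3.1.** *In an admissible equilibrium for $\xi\in\Xi^\circ$, there are a square-integrable predictable process $Z$ and a random variable $D>0$ with $\mathbb E[D]\le1$, such that $\alpha=\alpha^\star(Z)$ and*
$$G=\xi_0+\int_0^TZ_t\sqrt{s_t}\,dB_t+\frac{R_A}2\int_0^TZ_t^2s_t\,dt-\frac{\log D}{R_A}.\tag{3.2}$$

*Proof.* The martingale $M_t:=\mathbb E[e^{-R_AG}\mid\mathcal F_t]$ is strictly positive. Decomposing its stochastic logarithm along $B$ gives
$$M=M_0\,\mathcal E\Big(-R_A\int Z\sqrt s\,dB\Big)\mathcal E(N),$$
where $N$ is a local martingale with $[N,B]=0$. The process $D_t:=e^{R_A\xi_0}M_0\mathcal E(N)_t$ is a positive supermartingale, and $\mathbb E[D_0]\le1$ by participation. With $D:=D_T$ we obtain (3.2).

If $\tau$ is a stopping time that makes $\int_0^\tau Z^2dt$ bounded, Jensen's inequality gives
$$\mathbb E[G]\ge-\frac{\mathbb E[\log M_\tau]}{R_A}\ge\xi_0+\frac{R_A}2\,\mathbb E\int_0^\tau Z_t^2s_t\,dt.$$
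Hence $Z$ is square-integrable.

Let $\nu':=(\alpha^\star(Z),\beta)$ and $a':=\alpha^\star(Z)\cdot\mathbf 1$. The density $\Lambda:=\mathcal E(-\int(a'-a)s^{-1/2}dB)$ is a martingale for $(\mathcal F_t\vee\mathcal F^\circ_T)$. By Girsanov's theorem it defines a system with effort $\nu'$ and the same law of $(W^\circ,\mu)$.

By (3.1), $\Delta:=Z(a-a')+c(\nu)-c(\nu')$ is non-negative, and it vanishes only when $\alpha=\alpha^\star(Z)$. Itô's formula shows that
$$\widetilde M_t:=\Lambda_tM_t\exp\Big(R_A\int_0^t\big(c(\nu')-c(\nu)+\Delta\big)d\tau\Big)$$
is a positive local martingale. The deviation is not profitable, so
$$\mathbb E[M_0]\le\mathbb E\big[\widetilde M_Te^{-R_A\int_0^T\Delta\,dt}\big]\le\mathbb E[\widetilde M_T]\le\mathbb E[M_0].$$
Thus $\Delta=0$ almost everywhere. ∎

### 3.3 Simple contracts

Let $Z,\Gamma$ be bounded predictable functionals of $(X,W^\circ)$, and let $D>0$ be a function of $W^\circ$ with mean one. Consider
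$$\xi=\xi_0+\int_0^TZ_t\,dX^\circ_t+\frac12\int_0^T(\Gamma_t+R_AZ_t^2)\,d\langle X^\circ\rangle_t-\int_0^T\big(\mathcal H(Z_t,\Gamma_t)+f(X_t)\big)dt-\frac{\log D}{R_A}.\tag{3.3}$$
Write $D=\mathcal E(\int h\,dW^\circ)_T$ and $\overline Z^\mu:=-Z-h/(R_A\sigma^\circ)$. Then (3.3) is the expression in [10, Remark 3.3]. It is a *simple contract* in the sense of [10, Definition 3.1] when its rates are predictable for the filtration of $(X,\mu)$ and it has the exponential moments required there.

**Proposition 3.2.** *Under (3.3), every system gives the consumer utility at most $R_0$, with equality if and only if $\nu=\nu^\star(Z,\Gamma)$ almost everywhere.*

*Proof.* Substitution shows that $G$ is the right-hand side of (3.2) minus $\int_0^T\Delta\,dt$, where now
$$\Delta:=\mathcal H(Z,\Gamma)+Za-\tfrac12\Gamma s+c(\nu)\ge0.$$
Given $\mathcal F_T^\circ$, the variable $\mathcal E(-R_A\int Z\sqrt s\,dB)_T$ has mean one. Hence $\mathbb E[e^{-R_AG}]\ge e^{-R_A\xi_0}$, with equality exactly when $\Delta=0$. ∎

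## 4 Principal's problem

### 4.1 The general case

The cost of inducing $(a,s)\in\mathsf K$, including the risk premium and the cost of variability, is
$$\ell(a,s):=\frac{a^2}{2\bar\rho}+\frac{k(s)}2+\frac{R_Aa^2s}{2\bar\rho^2}+\frac\theta2\big(s+(\sigma^\circ)^2\big).$$
The third term makes $\ell$ non-convex when $A_{\max}$ is large.

A *control* consists of a filtered space with a planar Brownian motion $(B,W^\circ)$, an initial value $X_0\sim\varrho$, and a predictable $\mathsf K$-valued pair $(a,s)$. We associate with it
$$dX=-a\,dt+\sqrt s\,dB+\sigma^\circ dW^\circ,\qquad m_t:=\mathcal L(X_t\mid W^\circ),\qquad C_t:=\int_0^t\mathbb E\big[\ell(a_\tau,s_\tau)+\phi(X_\tau)\mid W^\circ\big]d\tau.$$
Conditioning on $W^\circ$ always means conditioning on its whole path. By martingale representation, $B$ remains a Brownian motion when that path is added to $\mathcal F_0$.

To describe the sharing of aggregate risk, put $\mathfrak u(x):=-U^P(-x)$ and
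$$\Psi(r):=\min_{x\in\mathbb R}\big\{\mathfrak u(x)+R_A^{-1}e^{R_A(r-x)}\big\}.\tag{4.1}$$
The unique minimiser $J(r)$ solves $r\in J+R_A^{-1}\log\partial\mathfrak u(J)$. Thus $J$ maps $\mathbb R$ onto $\mathbb R$, and both $J(r)$ and $r-J(r)$ are non-decreasing and $1$-Lipschitz. Consequently
$$\Psi'(r)=e^{R_A(r-J(r))},\qquad0\le\Psi''\le R_A\Psi'\ \text{a.e.},\qquad|\log\Psi'(r)|\le K+R_A|r|.\tag{4.2}$$
Finally, let
$$v(\kappa):=\inf_{\text{controls}}\mathbb E\big[\Psi(\kappa+C_T)\big].$$
This infimum is attained and $v$ is continuously differentiable (Lemmas A.3 and A.4).

**Theorem 4.1.** *There is $\kappa\in\mathbb R$ with $v'(\kappa)=e^{R_A(\kappa-\xi_0)}$. Fix such a number, call a control optimal if it attains $v(\kappa)$, and put $\pi(r):=J(\kappa+r)-r-\xi_0$.*

*(i) We have*
$$V_0^P=V_0^{P,\circ}=\frac{e^{R_A(\kappa-\xi_0)}}{R_A}-v(\kappa)=\min_{\kappa'\in\mathbb R}\Big\{\frac{e^{R_A(\kappa'-\xi_0)}}{R_A}-v(\kappa')\Big\}.$$

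*(ii) There is an optimal control for which (3.3), with*
$$Z=-a/\bar\rho,\qquad\Gamma=\gamma(s),\qquad D=e^{-R_A\pi(C_T)},\tag{4.3}$$
*is a simple contract in $\Xi$ that attains $V_0^P$. In the corresponding equilibrium, $\mu$ and $W^\circ$ generate the same completed filtration.*

*(iii) Conversely, suppose that $\xi\in\Xi^\circ$ and an admissible equilibrium attain $V_0^P$. Then the induced control is optimal. With the choices (4.3), we have $\nu=\nu^\star(Z,\Gamma)$, and (3.3) holds almost surely in that equilibrium.*

The next proposition identifies the rates. We write
$$\mathfrak z(p,s):=A_{\max}\wedge\frac{\bar\rho\,p^+}{\bar\rho+R_As}.$$

**Proposition 4.2.** *For every optimal control there is a field $p_t(x)$, predictable with respect to $W^\circ$ and locally absolutely continuous in $x$ for almost every $(t,\omega)$, such that almost everywhere*
$$(a_t,s_t)\in\operatorname*{argmin}_{(a,s)\in\mathsf K}\Big\{\ell(a,s)-a\,p_t(X_t)+\tfrac12s\,\partial_xp_t(X_t)\Big\}.\tag{4.4}$$
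*In particular,*
$$Z_t=-\mathfrak z\big(p_t(X_t),s_t\big),\qquad s_t=\Sigma^\star\big(-\theta-R_AZ_t^2-\partial_xp_t(X_t)\big).\tag{4.5}$$
*The function $p_t$ depends on the past only through $(m_t,C_t)$, and it is locally Lipschitz in $C_t$ in the sense of (A.7) below.*

This Lipschitz dependence is what allows the Principal to recover the weather.

**Proposition 4.3.** *For every optimal control, $W^\circ$ is almost surely equal to a predictable functional of $\mu:=\mathcal L(X\mid W^\circ)$.*

**Theorem 4.4.** *Suppose that $\phi$ is convex, or that $\ell$ is strictly convex. Then all optimal pairs of a contract and an equilibrium induce the same law of $(X,W^\circ,\xi)$. Moreover, the optimal effort at time $t$ is determined by $(t,X_t,m_t,C_t)$.*

The first case covers any convex production cost and concave valuation satisfying the standing assumption, with no restriction on the other parameters.

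**Interpretation of the optimal contract.** The first part of (3.3) rewards the consumer on his weather-corrected deviation, at rates fitted to the marginal cost $p_t(X_t)$ of his own consumption. The last term equals $\pi(C_T)$ and is the same for everybody. It is a non-increasing, $1$-Lipschitz function of the aggregate cost, and expresses Borch's rule [2] for sharing that cost.

### 4.2 CARA and risk-neutral Principals

Let $U^P(x)=-e^{-R_Px}$ and $1/\overline R:=1/R_A+1/R_P$. Then $\Psi(r)$ is a positive multiple of $e^{\overline Rr}$, and Theorem 4.1 gives
$$V_0^P=-e^{R_P(\xi_0+C^\star)},\qquad\pi(r)=-\frac{R_P}{R_A+R_P}(r-C^\star),\qquad C^\star:=\min_{\text{controls}}\frac1{\overline R}\log\mathbb E\big[e^{\overline RC_T}\big].$$
If $U^P(x)=x$, then $\pi=0$ and $V_0^P=-\xi_0-\min\mathbb E[C_T]$.

## 5 Comparison with uniform payment rates

In [10, Theorem 4.7, Propositions 4.8 and 4.10], the Hamiltonian is optimised over a single triple of rates for the whole population. The resulting efforts depend only on time and on the conditional law.

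**Proposition 5.1.** *Suppose that an optimal contract has an optimal equilibrium in which $(a,s)$ is $\mathbb F^\circ$-adapted. Then $\phi$ is affine or non-increasing.*

*Proof.* By Theorem 4.1(iii), the control is optimal. Let $\mathbb Q$ have density proportional to $\Psi'(\kappa+C_T)$, and set
$$P_t:=\mathbb E^{\mathbb Q}\Big[\int_t^T\phi'(X_\tau)d\tau\,\Big|\,\mathcal F_t\Big].$$
Given $\mathcal F_T^\circ$ and $X_0$, the variable $X_\tau$ is Gaussian with variance at least $\underline s\tau$. So $\phi'(X_\tau)$ is well defined for $\tau>0$.

Replace $a$ by $a+\varepsilon(a'-a)$, where $a'$ is any predictable $[0,\bar a]$-valued process, and differentiate at $\varepsilon=0$. This gives
$$\mathbb E^{\mathbb Q}\int_0^T(a'_t-a_t)\big(\partial_a\ell(a_t,s_t)-P_t\big)dt\ge0,$$
so $a_t=\bar\rho\,\mathfrak z(P_t,s_t)$ almost everywhere. Since $|P_t|\le K(T-t)$, the cap $A_{\max}$ is inactive near $T$. Hence $P_t^+$ is $\mathcal F_T^\circ$-measurable for almost every $t$ near $T$.

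The densities of $X_\tau$ are uniformly bounded near $T$. Approximating $\phi'$ by continuous functions, we obtain $\phi'(X_\tau)\to\phi'(X_T)$ in $L^1(\mathbb Q)$ as $\tau\uparrow T$. It follows that $P_t/(T-t)\to\phi'(X_T)$, so $\phi'(X_T)^+$ is $\mathcal F_T^\circ$-measurable. The conditional law of $X_T$ is equivalent to Lebesgue measure. Thus $(\phi')^+$ is almost everywhere constant. ∎

Outside these two cases, the rates given by those verification results cannot be optimal in $\Xi$. The linear case, solved explicitly in [10], is not affected.

## 6 Conclusion

An optimal demand response contract exists throughout the model, and forbidding the producer to contract on the weather costs her nothing. We have not settled uniqueness when $\phi$ is not convex and $\ell$ is not strictly convex. Also, as in the definition of $V_0^P$, the producer selects the equilibrium: we do not prove that the optimal contract has no other one.

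## Appendix A Technical proofs

### A.1 Fokker–Planck equations with Borel coefficients

We use two classical facts about $dy=-a\,dt+\sqrt s\,dB$ with $(a,s)\in\mathsf K$.

- For predictable coefficients, Krylov's estimate [15, Section 2.3] gives $\mathbb E\int_0^T|\psi(t,y_t)|dt\le K\|\psi\|_{L^2([0,T]\times\mathbb R)}$. It also holds conditionally on the initial $\sigma$-field.
- For Borel coefficients depending on $(t,y)$, the martingale problem is well posed [19, Exercise 7.3.3], the drift being added by Girsanov's theorem. Its solution is therefore strong Markov, and measurable in the initial point and in any parameter.

Fix an interval $I\subset[0,T]$ and the weight $\varpi(y):=\cosh2y$. Write $|\cdot|_+$ and $|\cdot|_-$ for the norms of $L^2(\varpi\,dy)$ and $L^2(\varpi^{-1}dy)$. Let $H$ and $H^*$ be the corresponding spaces on $I\times\mathbb R$, paired by the Lebesgue integral $\langle\cdot,\cdot\rangle$.

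Let $\mathcal M$ consist of the signed measures $\zeta$ with $\int e^{|y|}d|\zeta|<\infty$, and let $F_\zeta$ be the distribution function of $\zeta$. If $\zeta\in\mathcal M$ has zero mass, then $|F_\zeta|_+<\infty$.

**Lemma A.1.** *Let $(\mathsf a,\mathsf s):I\times\mathbb R^2\to\mathsf K$ be Borel, and put $(\mathcal A,\mathcal S)(t,y,M):=\int_0^M(\mathsf a,\mathsf s)(t,y,\vartheta)d\vartheta$. For each initial datum in $\mathcal M$, the equation*
$$\partial_tM=\tfrac12\partial_{yy}\mathcal S(t,y,M)+\partial_y\mathcal A(t,y,M)\tag{A.1}$$
*has a unique distributional solution in $L^2(I\times\mathbb R)$, and this solution belongs to $H$. If two data differ by $\zeta$, the solutions satisfy*
$$\|M-M'\|_{L^2}\le K|\zeta|(\mathbb R),\qquad\|M-M'\|_H\le K\int e^{|y|}d|\zeta|.$$
*If $\zeta$ has zero mass, then also $\|M-M'\|_H\le K|F_\zeta|_+$. The constants depend only on $\mathsf K$ and $T$.*

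*Proof.* Let $\mathsf G\zeta$ be the heat flow with generator $\frac{\bar s}2\partial_{yy}$, and let $\mathcal G$ be its Duhamel operator. Equation (A.1) with datum $\zeta$ is equivalent to
$$M=\mathsf G\zeta+\mathcal N(M),\qquad\mathcal N(M):=\tfrac12\partial_{yy}\mathcal G\big(\mathcal S(M)-\bar sM\big)+\partial_y\mathcal G\mathcal A(M).$$
Use the norms $\|e^{-bt+jy}M\|_{L^2}$, with $j\in\{-1,0,1\}$ and $b>\bar s$. At spatial frequency $\chi$, put $\varsigma:=\chi^2+j^2$. After conjugation by the weight, the symbol of $\partial_y$ has modulus $\sqrt\varsigma$, and the symbol of the heat operator has real part at least $b-\bar s+\bar s\varsigma/2$.

By Plancherel's theorem, $\mathcal N$ has Lipschitz constant at most
$$1-\frac{\underline s}{\bar s}+\frac{\bar a}{\sqrt{2\bar s(b-\bar s)}}.$$
This is less than one for large $b$, so $\mathcal N$ is a contraction both in $L^2$ and in $H$.

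It remains to estimate $\mathsf G\zeta$. The first two bounds follow from $\|e^{jy}\mathsf G_t\delta_x\|_{L^2(\mathbb R)}\le Ke^{jx}t^{-1/4}$. The third follows from $\mathsf G\zeta=\partial_y\mathsf GF_\zeta$ and
$$\int_0^\infty\varsigma\, e^{-(2(b-\bar s)+\bar s\varsigma)t}dt\le1/\bar s.\qquad∎$$

The Picard iteration shows that solutions depend measurably on parameters and do not anticipate the coefficients. We take pointwise versions as upper limits of averages over $(t-\varepsilon,t)\times(y-\varepsilon,y+\varepsilon)$, along a fixed sequence $\varepsilon\downarrow0$.

When $(\mathsf a,\mathsf s)$ depends only on $(t,y)$, the equation is linear. We denote its solution started from $\zeta$ at time $t$ by $n^{t,\zeta}$. If $\zeta$ is a probability, Krylov's estimate, Itô's formula and uniqueness identify $n^{t,\zeta}$ with the marginal density of the corresponding diffusion. In particular, the linear equation preserves positivity.

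**Lemma A.2.** *In the linear case, each $\psi\in H^*$ determines a function $V(t,y)$, continuous in $y$, such that*
$$\langle\psi,n^{t,\zeta}\rangle=\int V(t,y)\zeta(dy),\qquad\|V_y\|_{H^*}+\|V_{yy}\|_{H^*}+\sup_t|V_y(t)|_-\le K\|\psi\|_{H^*}.\tag{A.2}$$
*If $n$ and $n'$ have the same initial datum and coefficients $(\mathsf a,\mathsf s)$ and $(\mathsf a',\mathsf s')$, then*
$$\langle\psi,n'-n\rangle=\big\langle\tfrac12(\mathsf s'-\mathsf s)V_{yy}-(\mathsf a'-\mathsf a)V_y,\ n'\big\rangle.\tag{A.3}$$
*A solution started from a probability is positive almost everywhere after its starting time.*

*Proof.* Put $\Phi:=(\mathrm{Id}-\mathcal N^*)^{-1}\psi$ and $V:=\mathcal G^*\Phi$. Thus $V(t,y)$ is the pairing of $\Phi$ with the heat kernel started at $(t,y)$. This gives continuity in $y$ and the identity in (A.2). The bounds are dual to those in the preceding proof. Identity (A.3) follows from
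$$n'-n=(\mathrm{Id}-\mathcal N)^{-1}(\mathcal N'-\mathcal N)n'.$$

For positivity, let $I$ begin at the starting time and take $\psi:=\mathbf 1_{\{n=0\}}$. Then $V\ge0$. By the Markov property, $V(t,\cdot)$ has integral zero against the marginal law at every time $t$.

After the starting time, this law has full support. Indeed, by Girsanov's theorem the difference between the diffusion and a straight line issued from its initial point is a martingale under an equivalent measure. Its quadratic variation is bounded, so it stays in any neighbourhood of zero with positive probability. Hence $V=0$, then $\Phi=0$, and finally $\psi=0$ almost everywhere. ∎

### A.2 A convex problem over feedbacks

Let $\mathsf Q\subset\mathbb R^3$ be the convex hull of the compact set $\{(a,s,\ell(a,s)):(a,s)\in\mathsf K\}$. A *feedback* on $[t,T]$ is a Borel map $\mathsf v=(\mathsf a,\mathsf s,\mathsf l)(w,\tau,y)\in\mathsf Q$, predictable in $(w,\tau)$. Here $w$ is a path on $[t,T]$ starting from zero, distributed according to Wiener measure.

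For a probability $m\in\mathcal M$, let $n(w)$ solve the linear equation with coefficients $(\mathsf a,\mathsf s)(w)$ and initial datum $m$. Define
$$C(t,m,\mathsf v)(w):=\int_t^T\!\!\int\big(\mathsf l+\phi(y+\sigma^\circ w_\tau)\big)n\,dy\,d\tau,\qquad v(t,m,r):=\inf_{\mathsf v}\mathbb E\big[\Psi(r+C(t,m,\mathsf v))\big].$$
Put $\widetilde\phi(w,\tau,y):=\phi(y+\sigma^\circ w_\tau)-\phi(\sigma^\circ w_\tau)$. The function $\mathsf l+\widetilde\phi$ is bounded in $H^*$, uniformly in $w$ and $\mathsf v$. Thus $C(t,m,\mathsf v)$ is affine in $m$, and
$$|C(t,m,\mathsf v)|\le K\Big(1+\|w\|+\int|y|\,dm\Big),\qquad|C(t,m,\mathsf v)-C(t,m',\mathsf v)|\le K|F_{m-m'}|_+.\tag{A.4}$$
We equip the probabilities in $\mathcal M$ with the separable metric $|F_{m-m'}|_+$.

**Lemma A.3.** *The infimum defining $v(t,m,r)$ is attained. The function $v$ is continuous, convex in $(m,r)$, and continuously differentiable in $r$. For any optimal feedback, $\partial_rv=\mathbb E[\Psi'(r+C)]$.*

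*Proof.* The pairs $(n,n\mathsf v)$ form a bounded subset of the Hilbert space of square-integrable $H^4$-valued functions of $w$. By uniqueness in Lemma A.1, three conditions characterise this set:

- predictability;
- taking values in the closed convex cone generated by $\{1\}\times\mathsf Q$;
- solving the Fokker–Planck equation, which is linear in $(m,n,n\mathsf v)$.

The set is therefore closed and convex. The cost $C$ is affine in the pair. By (4.2) and (A.4), the criterion is convex and continuous on this set. This proves existence, and linearity in $m$ gives joint convexity.

Continuity in $(m,r)$ follows from (A.4). For continuity in $t$, shift a feedback in time and truncate or prolong it. This changes $C$ by at most $K|t-t'|(1+\|w\|+\int|y|dm)$.

Finally, the convex function $v(t,m,\cdot)$ is touched from above at $r$ by $\mathbb E[\Psi(\cdot+C)]$, for any optimal feedback. Hence it is differentiable there with the stated derivative. A differentiable convex function is $C^1$. ∎

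### A.3 Controls and feedbacks

For a feedback on $[0,T]$ started from $\varrho$, let $m_t$ be the marginal law of its diffusion translated by $\sigma^\circ w_t$, and let $C_t$ be the cost accumulated up to $t$.

**Lemma A.4.** *Every control induces a feedback with the same $(m_t,C_t)$. Conversely, every feedback has the same $(m_t,C_t)$ as a control of the following form. There are times $T=t_0>t_1>\cdots\downarrow0$ such that, on $(t_j,t_{j-1}]$, the pair $(a_t,s_t)$ is a Borel function of $(t,W^\circ_{\cdot\wedge t},X^\circ_t,X^\circ_{t_j})$.*

*In particular, $v(\kappa)=v(0,\varrho,\kappa)$, and the infimum over controls is attained.*

*Proof.* Given a control, define $\mathsf v$ by
$$\mathsf v(W^\circ,t,X_t^\circ)=\mathbb E\big[(a_t,s_t,\ell(a_t,s_t))\mid W^\circ,X^\circ_t\big].\tag{A.5}$$
It can be chosen predictable, since the future increments of $W^\circ$ are independent of $\mathcal F_t$. Conditionally on $W^\circ$, Krylov's estimate and Itô's formula show that the marginals of $X^\circ$ form an $L^2$ solution of the linear equation. Uniqueness proves the first assertion.

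Conversely, let $\mathsf v$ be a feedback with density $n$. By Carathéodory's theorem and measurable selection, there is a Borel map $\iota:\mathsf Q\times[0,1]\to\mathsf K$ such that
$$\int_0^1(\iota,\ell\circ\iota)(\mathsf q,\vartheta)\,d\vartheta=\mathsf q,\qquad\mathsf q\in\mathsf Q.$$
By Fubini's theorem, choose $t_j\downarrow0$ so that the marginal at $t_j$ is atomless for almost every $w$. Let $F_j$ be its distribution function. Fix such a $w$ and work on $[t_j,t_{j-1}]$.

Set $(\hat{\mathsf a},\hat{\mathsf s})(t,y,\vartheta):=\iota(\mathsf v(t,y),\vartheta/n(t,y))$ when $0<\vartheta<n(t,y)$, and give it a fixed value in $\mathsf K$ otherwise. For $u\in[0,1]$, let $M^u$ solve (A.1) with these coefficients and with initial datum
$$\int_0^u\delta_{F_j^{-1}(u')}\,du'.$$
Uniqueness gives $M^0=0$ and $M^1=n$.

For $u<u'$, the difference $M^{u'}-M^u$ solves a linear equation with coefficients in $\mathsf K$ and a non-negative datum of mass $u'-u$. It is thus non-negative, with $L^2$ norm at most $K(u'-u)$. Hence $M^u=\int_0^uN^{u'}du'$, where $N^u\ge0$ is bounded in $L^2$.

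For almost every $(t,y)$ and every bounded Borel $\varphi$, monotone change of variables gives
$$\int_0^{M^u}\varphi(\vartheta)\,d\vartheta=\int_0^u\varphi(M^{u'})N^{u'}du'.$$
Apply this to $\hat{\mathsf a}$ and $\hat{\mathsf s}$, and differentiate (A.1) in $u$ against a countable dense family of test functions. For almost every $u$, we find that $N^u$ solves the linear equation with coefficients
$$(\mathsf a^u,\mathsf s^u)(t,y):=(\hat{\mathsf a},\hat{\mathsf s})(t,y,M^u(t,y))$$
and datum $\delta_{F_j^{-1}(u)}$. It is therefore the density of the corresponding diffusion. The same change of variables yields
$$\int_0^1N^udu=n,\qquad\int_0^1\ell(\mathsf a^u,\mathsf s^u)N^udu=\mathsf l\,n.$$

Assign to the consumer the uniformly distributed rank $u=F_j(X^\circ_{t_j})$, and use $(\mathsf a^u,\mathsf s^u)$ on $(t_j,t_{j-1}]$. This reproduces the marginals and the mean cost on that interval. By continuity, it also reproduces the marginal at $t_{j-1}$.

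The laws obtained by concatenating these diffusions from $t_j$ to $T$ are therefore consistent in $j$. Kolmogorov's theorem gives a process on $(0,T]$. Since its coefficients are bounded, it extends continuously to time zero, with initial law $\varrho$.

The construction is measurable in $w$, and the law up to time $t$ depends only on $w_{\cdot\wedge t}$. After integration against Wiener measure, $W^\circ$ and $B:=\int s^{-1/2}(dX^\circ+a\,dt)$ are thus independent Brownian motions in the joint filtration. This defines the required control. ∎

### A.4 Proof of Proposition 4.2

Let $\mathsf v$ be an optimal feedback for $v(0,\varrho,\kappa)$, and put $r_t:=\kappa+C_t$. Write $\mathbb E_t$ for integration over the increments of $w$ after $t$. Let $\mathbb Q$ have density proportional to $\Psi'(r_T)$, so that
$$\mathbb E^{\mathbb Q}_t[\,\cdot\,]=Y_t^{-1}\mathbb E_t[\Psi'(r_T)\,\cdot\,],\qquad Y_t:=\mathbb E_t[\Psi'(r_T)].$$
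For each $w$, let $V$ be given by Lemma A.2 with $\psi=\mathsf l+\widetilde\phi$. Define
$$\overline V(t,y):=\mathbb E_t^{\mathbb Q}[V(t,y)],\qquad p_t(x):=\overline V_y(t,x-\sigma^\circ w_t).$$
By (A.2), these derivatives, and the second derivative in $y$, commute with the conditional expectation.

*Step 1: the minimum condition.* Take another feedback $\mathsf v'$, and let $\mathsf v^\varepsilon:=\mathsf v+\varepsilon(\mathsf v'-\mathsf v)$. Its density satisfies $\|n^\varepsilon-n\|_H\le K\varepsilon$. By (A.3), its cost satisfies
$$C^\varepsilon_T-C_T=\varepsilon\big\langle\mathsf l'-\mathsf l-(\mathsf a'-\mathsf a)V_y+\tfrac12(\mathsf s'-\mathsf s)V_{yy},\ n^\varepsilon\big\rangle.$$
Differentiate the criterion at zero and condition at each time. This gives
$$\mathbb E^{\mathbb Q}\big\langle\mathsf l'-\mathsf l-(\mathsf a'-\mathsf a)\overline V_y+\tfrac12(\mathsf s'-\mathsf s)\overline V_{yy},\ n\big\rangle\ge0.$$
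Choose $\mathsf v'$ to be a measurable pointwise minimiser. Since $n>0$ almost everywhere, we obtain
$$\mathsf v\in\operatorname*{argmin}_{(a,s,l)\in\mathsf Q}\big\{l-a\overline V_y+\tfrac12s\overline V_{yy}\big\}\quad\text{almost everywhere}.\tag{A.6}$$
If $\mathsf v$ comes from an optimal control through (A.5), then (4.4) follows. Minimising separately in $a$ and in $s$ gives (4.5).

*Step 2: dynamic programming.* Fix $t$. We claim that, for almost every past, the continuation of $\mathsf v$, translated by $\sigma^\circ w_t$, is optimal for $v(t,m_t,r_t)$.

Otherwise, for some $\delta>0$, the event
$$\big\{\mathbb E_t[\Psi(r_T)]>v(t,m_t,r_t)+\delta\big\}$$
has positive probability. By separability, there is $(m',r')$ such that $(m_t,r_t)$ visits every neighbourhood of $(m',r')$ with positive probability on this event.

On the part of the event corresponding to a small neighbourhood, switch at time $t$ to a translate of an optimal feedback for $(t,m',r')$. By (A.4) and continuity of $v$, this strictly improves the criterion, a contradiction.

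Since $v$ is Borel, Fubini's theorem gives a set of paths $w$ of full measure on which the claim holds for almost every $t$.

*Step 3: Lipschitz dependence.* Fix $t$, a number $R$, and a probability $m\in\mathcal M$ with a positive density and $\int|x|dm\le R$. Let $\zeta\ne0$ have compact support and zero mass, with $|\zeta|\le m$. The function
$$\Theta(\varepsilon,r):=v(t,m+\varepsilon\zeta,r),\qquad|\varepsilon|<1,\quad|r|<R,$$
is convex.

At a point $(\varepsilon_0,r_0)$, choose an optimal feedback and use it at all other points. Its cost is affine in $\varepsilon$, with slope at most $K|F_\zeta|_+$ in absolute value. By Taylor's formula, (4.2) and (A.4), $\Theta$ lies below an affine function that agrees with it at $(\varepsilon_0,r_0)$, plus
$$K_R\big(|F_\zeta|_+^2|\varepsilon-\varepsilon_0|^2+|r-r_0|^2\big).$$
In the coordinates $(\varepsilon|F_\zeta|_+,r)$, its distributional Hessian therefore lies between $0$ and $2K_R\mathrm{Id}$. Its gradient in these coordinates is $2K_R$-Lipschitz.

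Suppose that $m=m_t(w)$, $|r_t(w)|<R$, and Step 2 applies at $(t,w)$. Touching $\Theta$ from above with the continuation of $\mathsf v$, and using (A.2), gives
$$\partial_r\Theta(0,r_t)=Y_t,\qquad\partial_\varepsilon\Theta(0,r_t)=-Y_t\int p_tF_\zeta\,dx.$$
Let $w'$ be another such path with $m_t(w')=m$, and denote its quantities by primes. Then
$$|Y_t-Y_t'|\le2K_R|r_t-r_t'|,\qquad\Big|\int(Y_tp_t-Y_t'p_t')F_\zeta\,dx\Big|\le2K_R|r_t-r_t'|\,|F_\zeta|_+.$$

Since $m$ has a positive density, multiples of these $F_\zeta$ are dense in $L^2(\varpi\,dx)$. To see this, approximate in $L^1$ the derivative of a smooth compactly supported function by zero-mass functions bounded by multiples of that density, within a fixed compact set.

By (4.2), (A.2) and (A.4), the quantities $1/Y_t$, $|p_t|_-$, $|r_t|$ and $\int|x|dm_t$ are bounded in terms of $\|w\|$, uniformly in $t$. We conclude that, for $w,w'$ in a set of full measure and almost every $t$,
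$$m_t(w)=m_t(w')\ \Longrightarrow\ |p_t(w)-p_t(w')|_-\le K(\|w\|,\|w'\|)\,|C_t(w)-C_t(w')|.\tag{A.7}$$
This completes the proof. ∎

### A.5 Proof of Proposition 4.3

The variance $s_t$ is almost everywhere a non-anticipative Borel functional $\hat s_t(X)\in[\underline s,\bar s]$ of the path, obtained from its quadratic variation. Put
$$\hat a_t(w,x):=\bar\rho\,\mathfrak z\big(p_t(w,x_t),\hat s_t(x)\big).$$
By (4.5), for almost every $w$ and all $t$,
$$C_t(w)=\int_0^t\!\!\int_{\mathcal C}\big(\ell(\hat a_\tau(w,x),\hat s_\tau(x))+\phi(x_\tau)\big)\mu(w;dx)\,d\tau,$$
$$\sigma^\circ w_t=\int_{\mathcal C}(x_t-x_0)\,\mu(w;dx)+\int_0^t\!\!\int_{\mathcal C}\hat a_\tau(w,x)\,\mu(w;dx)\,d\tau.$$
Take a Borel set of full measure on which these identities and (A.7) hold. Suppose that two paths in this set satisfy $\mu_t(w)=\mu_t(w')$.

The map $p\mapsto\ell(\bar\rho\,\mathfrak z(p,s),s)$ is Lipschitz, uniformly in $s$. Identify $m_\tau$ with its density. For $t'\le t$, the Cauchy–Schwarz inequality and (A.7) give
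$$|C_{t'}(w)-C_{t'}(w')|\le K\int_0^{t'}|m_\tau|_+\,|C_\tau(w)-C_\tau(w')|\,d\tau,$$
where $K$ depends on the two paths. The factor $|m_\tau|_+$ is integrable in time, because $n(w)\in H$.

Gronwall's lemma shows that the costs agree on $[0,t]$. By (A.7), so do the functions $p_\tau$, for almost every $\tau\le t$. The second identity above then gives $w_t=w_t'$.

A real Borel map on a standard Borel space that is constant on the fibres of another Borel map factors measurably through that map, by Lusin's separation theorem. Hence $W^\circ_t$ is almost surely a Borel function of $\mu_t$. Taking rational times and upper limits from the left gives a predictable functional. ∎

### A.6 Proof of Theorem 4.1

*Step 1: the multiplier.* For any $\kappa$ and any control attaining $v(\kappa)$, Lemma A.3 and (4.2) give
$$e^{-R_A\kappa}v'(\kappa)=\mathbb E\big[e^{R_A(C_T-J(\kappa+C_T))}\big].$$
We have $|C_T-J(\kappa+C_T)+J(\kappa)|\le|C_T|$. By (A.4), the expectation therefore lies between $K^{-1}e^{-R_AJ(\kappa)}$ and $Ke^{-R_AJ(\kappa)}$, with $K$ independent of $\kappa$. Since $J$ is onto and $v'$ is continuous, the expectation takes the value $e^{-R_A\xi_0}$ at some $\kappa$.

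*Step 2: the upper bound.* Consider an admissible equilibrium for $\xi\in\Xi^\circ$. Proposition 3.1 gives $Z^2\ge a^2/\bar\rho^2$, and we always have $c(\nu)\ge a^2/(2\bar\rho)+k(s)/2$. Therefore
$$L\ge\xi_0+\int_0^T\big(\ell(a_t,s_t)+\phi(X_t)\big)dt+\int_0^TZ_t\sqrt{s_t}\,dB_t-\frac{\log D}{R_A}.\tag{A.8}$$
Put $\overline D:=\mathbb E[D\mid W^\circ]$. Jensen's inequality yields
$$\mathbb E[L\mid W^\circ]\ge\xi_0+C_T-R_A^{-1}\log\overline D.$$
Use Jensen's inequality again, and test (4.1) at this last expression. For every $\kappa'$,
$$\begin{aligned}\mathbb E\big[\mathfrak u(\mathbb E[L\mid\mathcal F_T^\circ])\big]&\ge\mathbb E\big[\mathfrak u(\xi_0+C_T-R_A^{-1}\log\overline D)\big]\\&\ge\mathbb E[\Psi(\kappa'+C_T)]-R_A^{-1}e^{R_A(\kappa'-\xi_0)}\mathbb E[\overline D]\\&\ge v(\kappa')-R_A^{-1}e^{R_A(\kappa'-\xi_0)}.\end{aligned}\tag{A.9}$$

*Step 3: attainment.* Take an optimal control of the form given by Lemma A.4, and define $(Z,\Gamma,D)$ by (4.3). Then
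$$D=e^{-R_A(\kappa-\xi_0)}\Psi'(\kappa+C_T),$$
which has mean one by the choice of $\kappa$.

Set $\nu:=\nu^\star(Z,\Gamma)$ and $\mathbf e:=\sigma(\beta)/\sqrt s$. With an additional independent $d$-dimensional Brownian motion $W'$, define
$$dW:=\mathbf e\,dB+(\mathrm{Id}-\mathbf e\mathbf e^\top)dW'.$$
Together with $\mu:=\mathcal L(X\mid W^\circ)$, this gives a system in which $\mathbb F^\circ$ is the filtration of $W^\circ$.

By Proposition 4.3, we can replace $W^\circ$ throughout (3.3) by a predictable functional of $\mu$. This replacement remains valid under every deviation, since the law of $(W^\circ,\mu)$ is then unchanged. Proposition 3.2 shows that the system is an admissible equilibrium. Moreover,
$$\mathbb E[L\mid\mathcal F_T^\circ]=\xi_0+C_T+\pi(C_T)=J(\kappa+C_T).$$
Thus (A.9) is an equality for $\kappa'=\kappa$.

*Step 4: admissibility of the payment.* The rates $Z$ and $\Gamma$ are bounded, and $|\log D|\le K(1+\|W^\circ\|)$. By Doob's and Jensen's inequalities, the martingale generated by $D$ and its reciprocal have suprema with all moments. The running supremum of the payment process therefore has all exponential moments, uniformly over systems. This gives the integrability required in [10].

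We also need one Borel version of $\int Z\,dX^\circ$ that is valid under all deviations. On $(t_j,t_{j-1}]$, mollify the function defining $Z$ in the variables $(t,X_t^\circ)$, with a kernel supported in the past. The resulting processes $Z^N$ are continuous and adapted, so their integrals have pathwise versions [13].

Apply Krylov's estimate conditionally on $\mathcal F_{t_j}\vee\mathcal F_T^\circ$, together with a uniform tail bound for $X^\circ-X^\circ_{t_j}$. Then average over the future of $W^\circ$. Since the mollifications converge in $L^4_{\rm loc}$, we obtain
$$\mathbb E\Big[\int_{t_j}^{t_{j-1}}|Z_t^N-Z_t|^2dt\,\Big|\,\mathcal F_{t_j}\Big]\le\epsilon_N\big(W^\circ_{\cdot\wedge t_j},X^\circ_{t_j}\big),$$
where the Borel functions $\epsilon_N$ tend to zero pointwise and do not depend on the system.

For each $i$, select the first $N$ with $\epsilon_N\le4^{-i}$. The corresponding integrals converge almost surely in every system. Taking their upper limit, and then summing over $j$, defines the required version. This proves (i) and (ii).

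*Step 5: the converse.* For an optimal pair, all the inequalities of Step 2 are equalities at $\kappa'=\kappa$. The control is therefore optimal. Since $\mathfrak u$ is strictly increasing, (A.8) is an equality almost surely, and $D=\overline D$ by strict concavity of the logarithm.

Equality in (A.8) forces $Z=-a/\bar\rho$ and the cheapest effort $\nu^\star(Z,\gamma(s))$. Uniqueness of the minimiser in (4.1) gives $D=e^{-R_A\pi(C_T)}$. Substituting in (3.2) yields (3.3). ∎

### A.7 Proof of Theorem 4.4

*Step 1: if $\phi$ is convex, so is $\overline V(t,\cdot)$.* Consider an optimal feedback, and put
$$\mathsf H(p,q):=\min_{(a,s)\in\mathsf K}\{\ell(a,s)-ap+sq/2\}.$$
Let $(\mathsf a',\mathsf s')$ be any predictable coefficients in $\mathsf K$, and let $n'$ be their density started from $\delta_y$ at time $t$. Equations (A.2), (A.3) and (A.6) give
$$\overline V(t,y)=\mathbb E_t^{\mathbb Q}\big\langle\widetilde\phi+\mathsf H(\overline V_y,\overline V_{yy})+\mathsf a'\overline V_y-\tfrac12\mathsf s'\overline V_{yy},\ n'\big\rangle.$$
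For $\delta>0$, let the superscript $\delta$ denote translation of the argument $y$ by $\delta$. The same identity holds with $\overline V^\delta$ and $\widetilde\phi^\delta$ in place of $\overline V$ and $\widetilde\phi$.

On the segment joining minimisers of the two Hamiltonians, choose $(\mathsf a',\mathsf s')$ measurably so that
$$\mathsf H(\overline V^\delta_y,\overline V^\delta_{yy})-\mathsf H(\overline V_y,\overline V_{yy})=-\mathsf a'(\overline V_y^\delta-\overline V_y)+\tfrac12\mathsf s'(\overline V^\delta_{yy}-\overline V_{yy}).$$
This is possible by the intermediate value theorem. Subtracting the two identities gives
$$\overline V(t,y+\delta)-\overline V(t,y)=\mathbb E_t^{\mathbb Q}\big\langle\widetilde\phi^\delta-\widetilde\phi,\ n'\big\rangle.$$
The function $\widetilde\phi^\delta-\widetilde\phi$ is non-decreasing in space. Scalar diffusions with the same coefficients can be coupled to preserve their order, by merging them when they meet. So the right-hand side is non-decreasing in $y$. Taking rational $y$ and $\delta$ and using continuity proves convexity.

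*Step 2: the Hamiltonian has a unique minimiser.* This is immediate if $\ell$ is strictly convex. If $\phi$ is convex, Step 1 allows us to assume $q\ge0$. Any minimiser satisfies
$$a=\bar\rho\,\mathfrak z(p,s),\qquad s=\Sigma^\star\big(-\theta-q-R_A\mathfrak z(p,s)^2\big).$$
As a function of $\log s$, the logarithm of $\theta+q+R_A\mathfrak z(p,s)^2$ has Lipschitz constant at most $2R_A\bar s/(\bar\rho+R_A\bar s)<2$. By (3.1) and $\eta^i\ge1$, the function $\log\Sigma^\star(\gamma)$ is $\frac12$-Lipschitz in $\log\gamma^-$. The equation for $\log s$ is thus a contraction, and has only one solution.

*Step 3: conclusion.* Let two optimal controls induce feedbacks $\mathsf v^0,\mathsf v^1$, with densities $n^0,n^1$. By convexity, the feedback
$$\frac{n^0\mathsf v^0+n^1\mathsf v^1}{n^0+n^1}$$
is optimal. By (A.6) and Step 2, it is almost everywhere the unique minimiser of a linear form on $\mathsf Q$. Since both densities are positive, $\mathsf v^0=\mathsf v^1$ almost everywhere.

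By (4.4), each control coincides with this feedback. Well-posedness of the scalar martingale problem, conditionally on $W^\circ$, gives the same law of $(X,W^\circ)$. Theorem 4.1(iii) then determines the payment. Finally, (4.4) and (A.7) show that the effort is determined by $(t,X_t,m_t,C_t)$. ∎
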